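\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.5in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}
\DeclareMathOperator*{\res}{res}
\def \R {\mathbb{R}}
\def \e {\varepsilon}
\def \D {\mathcal{D}}
\def \vol {{\rm vol}}
\def \etc {,\ldots,}
\newcommand{\pr}[2]{\langle {#1} , {#2} \rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximal sections of the cross-polytope at every distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension $n$ and at every distance $t$ from the origin, the normal of a maximal hyperplane section of the cross-polytope lies, up to symmetry, on one fixed spherical $n$-gon. This reduces the maximal section problem to an explicit function of one variable. For $n\ge4$, the maximal sections were known for $t=0$ and $t\ge 1/\sqrt3$. We also identify the unique maximal hyperplane in three ranges. It contains $n-1$ vertices if $t$ is very small, it is parallel to a facet if $t$ is roughly between $\sqrt2/n$ and $\sqrt6/n$, and it is parallel to a coordinate hyperplane if $t\ge\sqrt{60}/n$. Finally, we answer a question of K\"onig by proving that the coordinate sections have the largest perimeter among all central sections.
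\end{abstract}

\maketitle

\section{Introduction and main results}

Which hyperplane at a prescribed distance $t$ from the center of a regular polytope gives the largest section? For $t=0$, the answer is due to Ball \cite{B} for the cube, to Meyer and Pajor \cite{MP} for the cross-polytope and to Webb \cite{W} for the simplex; see the survey \cite{NT}. For $t>0$, most results concern hyperplanes which cut off very few vertices. This is the setting of Moody, Stone, Zach and Zvavitch \cite{MSZZ} for the cube and of K\"onig \cite{K1,K3} for the simplex. Brazitikos and Pandis \cite{BP} treat sections of the simplex close to the centroid.

For the cross-polytope, Liu and Tkocz \cite{LT} proved that the maximal hyperplanes are parallel to a coordinate hyperplane if $n\ge3$ and $t>1/\sqrt2$. K\"onig \cite{K2} extended this to $t\ge1/\sqrt3$ for $n\ge4$. He had shown in \cite{K1} that these hyperplanes are locally maximal for $t>\frac3{n+2}$ and locally minimal for $0<t<\frac3{n+2}$. To our knowledge, the full range of distances has been treated only for $n=2$, in \cite{LT}, and for $n=3$, by Brzezinski \cite{Br}. Most of the volume of the cross-polytope lies within distance $O(1/n)$ of any central hyperplane, and the sections with $t\ge1/\sqrt3$ are exponentially smaller than the central ones. In this paper we treat all distances in all dimensions.

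Let $K=\{x\in\R^n \mid \|x\|_1\le1\}$. For $a\in S^{n-1}$, let $H_t(a):=\{x \mid \pr ax=t\}$ and
$$A(a,t):=\vol_{n-1}(H_t(a)\cap K)\ ,\qquad P(a,t):=\vol_{n-2}(H_t(a)\cap\partial K)\ .$$
By the symmetries of $K$, {\it we always assume that $a_1\ge\dots\ge a_n\ge0$.} Let $a^{(k)}:=\frac1{\sqrt k}(1\etc1,0\etc0)$, with $k$ non-zero coordinates. Consider the great circle arcs
\begin{align*}
\Gamma_k&:=\{(\underbrace{\alpha\etc\alpha}_k,\beta,0\etc0)\in S^{n-1} \mid \alpha\ge\beta\ge0\}\ ,\quad k=1\etc n-1\ ,\\
\Gamma_0&:=\{(\alpha,\beta\etc\beta)\in S^{n-1} \mid \alpha\ge\beta\ge0\}\ .
\end{align*}
The arc $\Gamma_k$ joins $a^{(k)}$ to $a^{(k+1)}$, and $\Gamma_0$ leads from $a^{(n)}$ back to $a^{(1)}$. Their union $\Gamma$ is a closed spherical polygon. Our main result is

\begin{theorem}\label{th1}
Let $n\ge3$ and $0<t<1$. Then every maximizer of $A(\,\cdot\,,t)$ lies on $\Gamma$.
\end{theorem}

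\begin{remark}
On each arc, $A(\,\cdot\,,t)$ is an explicit function of one variable. Put $\varphi(x):=x^{(n-2)/2}(\sqrt x-t)_+^{n-1}$. If $a$ has $k$ coordinates $\alpha$, $l$ coordinates $\beta$ and $m$ zeros, with $\alpha>\beta>0$, then by \eqref{formula} below $\frac{(n-1)!}{2^{n-1}}A(a,t)$ equals
$$\frac{\partial_x^{k-1}}{(k-1)!}\ \frac{\varphi(x)}{x^m(x-\beta^2)^l}\,\Big|_{x=\alpha^2}+\frac{\partial_x^{l-1}}{(l-1)!}\ \frac{\varphi(x)}{x^m(x-\alpha^2)^k}\,\Big|_{x=\beta^2}\ .$$
In no dimension can $\Gamma$ be replaced by its vertices, by part (b) of the next theorem. For $n=3$, interior points of $\Gamma_2$ occur as maximizers, too; see \cite{Br} or \cite[Section 2]{K2}.
\end{remark}

\begin{theorem}\label{th2}
Let $n\ge3$ and $0<t<1$.

\noindent {\rm (a)} If $t^2<\frac{36}{13(n+1)(n+2)}$, every maximizer of $A(\,\cdot\,,t)$ lies on $\Gamma_0$.

\noindent {\rm (b)} If $t\le2^{-n}/\sqrt n$, the only maximizer is $(\alpha,t\etc t)$, where $\alpha=\sqrt{1-(n-1)t^2}$. The hyperplane contains $n-1$ vertices of $K$, and the maximum is $\frac{2^{n-1}}{(n-1)!}\frac{\alpha^{n-2}}{(\alpha+t)^{n-1}}$.

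\noindent {\rm (c)} If $\frac2{n(n-2)}\le t^2\le\frac6{n(n+5)}$, the only maximizer is $a^{(n)}$.

\noindent {\rm (d)} If $t^2\ge\frac{60}{(n+5)(n+6)}$, the only maximizer is $a^{(1)}$, and the maximum is $\frac{2^{n-1}}{(n-1)!}(1-t)^{n-1}$.
\end{theorem}

\begin{remark}
The ranges in (a) and (c) overlap for $n\ge16$. Part (d) improves on \cite{K2} for all $n\ge8$, and its threshold has the optimal order. Indeed,
$$A(a^{(2)},s/n)\,/\,A(a^{(1)},s/n)\ \longrightarrow\ (s+1/\sqrt2)\,e^{-(\sqrt2-1)s}\qquad(n\to\infty)\ ,$$
and the limit exceeds $1$ for $s=3.42$. We do not compute the exact distances at which the maximizer changes its type.
\end{remark}

Minimal sections are of interest for $t<1/\sqrt n$, the inradius of $K$. For them we obtain a somewhat weaker reduction.

\begin{proposition}\label{propmin}
Let $n\ge3$ and $0<t<1/\sqrt n$. Every minimizer of $A(\,\cdot\,,t)$ has the form $(\alpha\etc\alpha,\gamma,\beta\etc\beta)$ with $\alpha\ge\gamma\ge\beta\ge0$. If $n\le8$, it lies on $\Gamma$.
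\end{proposition}

K\"onig and Koldobsky \cite{KK} found the central sections of the cube with maximal perimeter. For the cross-polytope, K\"onig \cite{K1} proved $P(a,0)\le\sqrt{n/(n-1)}\,P(a^{(1)},0)$ and asked whether the factor can be removed. It can.

\begin{theorem}\label{th3}
Let $n\ge3$ and $a\ne a^{(1)}$. Then $P(a,0)<P(a^{(1)},0)=\frac{2^{n-1}\sqrt{n-1}}{(n-2)!}$.
\end{theorem}

To prove Theorem \ref{th1}, we show that the non-zero squared coordinates of a maximizer solve one scalar equation, and we count its solutions. Reductions to few distinct weights appear in the work of Sz\'ekely and Bakirov \cite{SB} on Gaussian quadratic forms. Ambrus and G\'argy\'an \cite{AG} combined zero counting with a second order differential equation to find the minimal central sections of the simplex. The particular difficulty here is that $A$ jumps at the facets of $K$. For $n\ge9$, the jump can produce four solutions instead of two. We exclude this case by comparisons with distant vectors and by a maximum principle.

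\section{The parallel section function}

Fix $n\ge3$ and $0<t<1$. For $a_1>\dots>a_n>0$, one has
\begin{equation}\label{formula}
A(a,t)=\frac{2^{n-1}}{(n-1)!}\sum_{j=1}^n\frac{a_j^{n-2}(a_j-t)_+^{n-1}}{\prod_{k\ne j}(a_j^2-a_k^2)}\ .
\end{equation}
This goes back to \cite{MP} and \cite{Br}; see \cite[Proposition 2.1]{K2}. Put
$$b_j:=\frac{a_j^2}{t^2}\ ,\quad S:=\sum_{j=1}^n b_j=\frac1{t^2}\ ,\quad g(x):=\begin{cases}x^{(n-2)/2}(\sqrt x-1)^{n-1},&x\ge1,\\0,&x<1.\end{cases}$$
Then $g\in C^{n-2}(\R)$, and $G:=g^{(n-1)}/(n-1)!$ has a jump at $1$. By $G(1),G'(1),G''(1)$ we mean limits from the right. In terms of divided differences, \eqref{formula} reads
\begin{equation}\label{dd}
A(a,t)=\frac{2^{n-1}}{(n-1)!}\,\frac{F(b)}t\ ,\qquad F(b):=g[b_1\etc b_n]=\mathbb E\,G\Big(\sum_{j=1}^n D_jb_j\Big)\ .
\end{equation}
The last equality is the Hermite--Genocchi formula, with $(D_j)$ uniformly distributed on the standard simplex. By continuity, \eqref{dd} holds for all $b\ne(1\etc1)$. For $b=(1\etc1)$, the section is a facet, and \eqref{dd} holds by the next proposition. Since $A(\,\cdot\,,t)$ is upper semicontinuous, its maximum is attained.

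The kernel $G$ describes the sections parallel to a facet. These can be expressed by the Legendre polynomial $\mathcal P_{n-1}$; compare \cite[Section 2.1]{KL}.

\begin{proposition}\label{kernel}
Let $0<\rho_1<\dots<\rho_m<1$ be the squares of the positive zeros of $\mathcal P_{n-1}$. For $y\ge1$ and a constant $c_n>0$,
\begin{equation}\label{leg}
G(y)=2^{1-n}\,y^{-n/2}\,\mathcal P_{n-1}(\sqrt y)=c_n\,y^{-1/2}\prod_{i=1}^m\Big(1-\frac{\rho_i}y\Big)\ .
\end{equation}
In particular, $\ln G$ has negative second derivative as a function of $\ln y$, and
$$G(1)=2^{1-n}\ ,\quad \frac{G'(1)}{G(1)}=\frac{n(n-3)}4\ ,\quad \frac{G''(1)}{G(1)}=\frac{n(n+1)(n^2-11n+22)}{32}\ .$$
For $\nu\in\R$, the function $G'-\nu$ has at most two zeros in $(1,\infty)$, counted with multiplicity, and at most one if $\nu=0$. If $\nu>0$ and there are two zeros, then $G'(1)<\nu$ and $n\ge9$.
\end{proposition}

\begin{proof}
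With $r=\sqrt y$, the formulas of Cauchy and Rodrigues give
$$G(y)=\res_{z=r}\frac{2z^{n-1}(z-1)^{n-1}}{(z^2-r^2)^n}\ ,\qquad \mathcal P_{n-1}(r)=\res_{\xi=r}\frac{(\xi^2-1)^{n-1}}{2^{n-1}(\xi-r)^n}\ .$$
The substitution $\xi=\frac{(1+2r)z-r}{z+r}$ turns the second residue into $2^{n-1}r^n$ times the first. This proves \eqref{leg}. The values at $1$ follow from $\mathcal P_{n-1}(1)=1$, $\mathcal P_{n-1}'(1)=\binom n2$ and $\mathcal P_{n-1}''(1)=3\binom{n+1}4$.

Let $\hat G$ denote the right side of \eqref{leg} on all of $(0,\infty)$. Each derivative of $\hat G$ is a power of $y$ times a polynomial of degree $m$ in $1/y$, and tends to $0$ at infinity. By Rolle's theorem, each derivative has exactly $m$ zeros, all simple: one between any two consecutive zeros of the preceding derivative, and one beyond the last. Let $\eta$ be the largest zero of $\hat G'$. Then $\hat G'>0$ on $(\rho_m,\eta)$ and $\hat G'<0$ on $(\eta,\infty)$, and $\hat G''$ has at most one zero in each of these intervals. This gives the bounds on the number of zeros. If $\nu>0$ and there are two, then $G''$ changes sign from $+$ to $-$ in $(1,\eta)$. Hence $G'(1)<\nu$ and $G''(1)>0$, and the latter means $n\ge9$.
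\end{proof}

For the rest of this section, fix $b$ such that
\begin{equation}\label{reg}
F:=F(b)>0\ ,\ \text{ and at most $n-2$ of the $b_j$ are equal to $1$.}
\end{equation}
Let $\omega(x):=\prod_j(x-b_j)$, and let $p_0(x)=Fx^{n-1}+\cdots$ be the Hermite interpolation polynomial of $g$ at $b_1\etc b_n$. Define
$$h(x):=g[b_1\etc b_n,x]=\frac{g(x)-p_0(x)}{\omega(x)}\ ,\quad x\in\R\ .$$
This function is continuous, and it is analytic on each of $(-\infty,1]$ and $[1,\infty)$. We have $\partial F/\partial b_j=h(b_j)$, and $h(x)\sim-F/x$ as $x\to\pm\infty$.

\begin{proposition}\label{exch}
Suppose that $b$ corresponds to a maximizer. If $i\ne j$, $0\le x<x'$ and $x+x'=b_i+b_j$, then
\begin{equation}\label{pair}
(b_ib_j-xx')\,\big(h(x')-h(x)\big)\le0\ .
\end{equation}
Consequently, with $\lambda:=h(b_1)$,

\noindent {\rm (i)} $h(b_j)=\lambda$ if $b_j>0$, and $h(0)\le\lambda$ if $b_n=0$;

\noindent {\rm (ii)} a point $z>0$ at which $h-\lambda$ changes sign from $-$ to $+$ occurs at most once among the $b_j$.

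\noindent For a minimizer, the same holds with the inequalities for $h$ and the signs reversed.
\end{proposition}

\begin{proof}
Let $b'$ arise from $b$ by replacing $b_i,b_j$ by $x,x'$. The polynomial $q(z)=(z-b_i)(z-b_j)$ has the value $b_ib_j-xx'$ at both $x$ and $x'$. Since $g=p_0+\omega h$,
$$F(b')-F(b)=(qh)[x,x']=(b_ib_j-xx')\,\frac{h(x')-h(x)}{x'-x}\ ,$$
first for distinct nodes and then by continuity. This proves \eqref{pair}. For (i), let $b_j<b_1$ and take $x=b_j+s$, $x'=b_1-s$ with $s\to0$. Both signs of $s$ are allowed if $b_j>0$. For (ii), if $b_i=b_j=z$, take $x=z-s$ and $x'=z+s$.
\end{proof}

We now count the solutions of $h=\mu$. For a given level $\mu\in\R$, put
$$p:=p_0+\mu\omega\ ,\qquad W:=g-p=(h-\mu)\,\omega\ ,\qquad L(y):=F+\mu(ny-S)\ .$$
Then $W^{(n-1)}=(n-1)!\,(G-L)$. Zeros different from $1$ are counted with multiplicity. A zero of $h-\mu$ at $1$ is counted once if it is a sign change, and twice otherwise. For $G-L$, the point $1$ counts as one zero if it is a sign change, and is not counted otherwise. With these conventions:
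\begin{equation}\label{rolle}
\begin{gathered}\text{If $h-\mu$ has $N$ zeros in an interval containing all $b_j$,}\\ \text{then $G-L$ has at least $N+1$ zeros in this interval.}\end{gathered}
\end{equation}
Indeed, $W\in C^{n-2}$ has $n+N$ zeros there, and we apply Rolle's theorem $n-1$ times. Only the point $1$ needs attention. Suppose that it occurs $l\le n-2$ times among the $b_j$. If $h(1)=\mu$, then $W\etc W^{(l)}$ vanish at $1$. If this zero of $h-\mu$ is counted twice, $W^{(l)}$ has a strict local extremum at $1$, so that $W^{(l+1)}$ changes sign there. Thus each differentiation loses at most one zero.

\begin{proposition}\label{count}
Let $N(\mu)$ be the number of real zeros of $h-\mu$. Then $N(0)=1$, $N(\mu)\in\{0,2\}$ for $\mu<0$, and $N(\mu)\in\{0,2,4\}$ for $\mu>0$. If $N(\mu)=4$, then $n\ge9$,
\begin{equation}\label{four}
0<L(1)\le G(1)\ ,\qquad n\mu\le\max_{y\ge1}G'(y)\ ,\qquad \delta:=\frac{L(1)}\mu<\frac4{n-3}\ ,
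\end{equation}
and all $b_j$ and all zeros of $h-\mu$ are at least $1-\delta>0$.
\end{proposition}

\begin{proof}
By the behavior of $h$ at $\pm\infty$, $N(0)$ is odd and $N(\mu)$ is even for $\mu\ne0$. The function $G-L$ has at most two zeros in $(-\infty,1]$. It has at most one there if $\mu\le0$, since it is then non-decreasing and jumps upward at $1$. By Proposition \ref{kernel}, it has at most three zeros in $(1,\infty)$, and at most two if $\mu=0$. Now \eqref{rolle} gives the first statement.

Let $N(\mu)=4$. Then $G-L$ has a zero $c<1$, a sign change at $1$ and three zeros in $(1,\infty)$. The first two facts give $0<L(1)\le G(1)$ and $\delta=n(1-c)$. By the third, $G'-n\mu$ has two zeros in $(1,\infty)$. Hence $n\ge9$ and $G'(1)<n\mu\le\max G'$, so that $\delta<nG(1)/G'(1)=4/(n-3)$.

Let $x_0$ be the smallest zero of $W$. By \eqref{rolle}, $x_0\le c<1$. The function $V:=W/(x-x_0)$ has $n+3$ zeros, so $V^{(n-2)}$ has at least five. They cannot all lie in $(1,\infty)$, because
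$$\big((x-x_0)^{n-1}V^{(n-2)}\big)'=(x-x_0)^{n-2}\,W^{(n-1)}$$
has only three zeros there. Thus $V^{(n-2)}(\xi)=0$ for some $\xi\le1$. On $(-\infty,1]$, the functions $W$ and $V$ are polynomials of degrees $n$ and $n-1$. The arithmetic means of their complex roots are $c$ and $\xi$, respectively. Therefore $x_0=nc-(n-1)\xi\ge1-\delta$.
\end{proof}

\section{Maximal and minimal sections}

\noindent{\it Proof of Theorem \ref{th1}.}

(1) Suppose that $a\notin\Gamma$ is a maximizer. Then no value occurs $n-1$ times among the $b_j$. Hence \eqref{reg} holds and $b_{n-1}<b_1$. Also, the $b_j$ take at least two positive values, so $N(\lambda)\ge2$ and $\lambda\ne0$.

Assume that $N(\lambda)=2$. The zeros of $h-\lambda$ are then $b_1$ and some $z\in(0,b_1)$. If $\lambda>0$, the signs of $h-\lambda$ are $-,+,-$. By Proposition \ref{exch}, $z$ occurs only once, so $a\in\Gamma_k$ for some $k\ge1$. If $\lambda<0$, the signs are $+,-,+$. Then $b_1$ occurs only once, and $h(0)>\lambda$ forces $b_n>0$, so $a\in\Gamma_0$.

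Therefore $N(\lambda)=4$, $\lambda>0$ and $n\ge9$. From now on, $p,W,L,\delta$ refer to the level $\lambda$.

\medskip
(2) {\it The position of the zeros.} Let $z_1\le z_2\le z_3\le z_4$ be the zeros of $h-\lambda$, so that $h-\lambda$ has the sign of $-\prod_i(x-z_i)$. By Proposition \ref{count}, $z_1\ge1-\delta$ and all $b_j$ are positive. Thus each $b_j$ is one of the $z_i$. We claim that
\begin{equation}\label{gap}
x:=b_{n-1}+b_n-b_1\ \ge\ z_1\ .
\end{equation}
If $0\le x<z_1$, apply \eqref{pair} to $b_{n-1},b_n$ with $x'=b_1$. This gives $h(x)\ge\lambda$, which is false. If $x<0$, then $x':=b_{n-1}+b_n$ lies in $(b_n,b_1)$. Applying \eqref{pair} with the points $0$ and $x'$, we get $h(x')\le h(0)<\lambda$. So $h-h(0)$ has at least two zeros in $(b_n,b_1)$, in addition to the zero $0$. By Proposition \ref{count}, it then has four zeros, all of them positive. This contradiction proves \eqref{gap}.

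As $b_{n-1}<b_1$, \eqref{gap} gives $b_n>z_1$. If $z_2<z_3<z_4$, then $z_3$ occurs at most once among the $b_j$, by Proposition \ref{exch} (ii). This has two consequences. First, $b_1=z_4$, since otherwise $b=(z_3,z_2\etc z_2)$ and $a\in\Gamma_0$. Second, $b_n=z_2$, since otherwise $b_n=b_{n-1}=z_3\in(z_2,z_4)$.

By \eqref{rolle}, $G-L$ has at least four zeros in $[z_2,z_4]$. At most three of them exceed $1$, and at most two do not. Altogether,
\begin{equation}\label{pos}
1-\delta\le z_1<z_2=b_n\le1<z_4=b_1\le z_2+z_3-z_1\ .
\end{equation}
Further, by \eqref{gap} and \eqref{pos},
$$S\ge b_1+(n-2)(b_1-z_2+z_1)+z_2\ge(n-1)b_1+1-(n-2)\delta\ ,$$
which yields
\begin{equation}\label{b1}
b_1\le1+w+\delta\ ,\qquad w:=\frac{S-n}{n-1}\ .
\end{equation}

\medskip
(3) {\it A differential equation.} With $\theta=x\frac d{dx}$, let
$$\D:=x\,\Big(\theta-n+\frac32\Big)(\theta-n+2)-\Big(\theta-\frac{n-2}2\Big)\Big(\theta-\frac{n-1}2\Big)\ .$$
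This operator has order two and leading coefficient $x^2(x-1)$. It annihilates both functions $g_\pm(x):=x^{(n-2)/2}(\sqrt x\pm1)^{n-1}$. To see this, expand them and use $\binom{n-1}i(n-1-i)(n-2-i)=\binom{n-1}{i+2}(i+2)(i+1)$. Hence, for positive $x\ne1$,
$$\D W=-\lambda\,\omega\,Q\ ,\quad\text{ where }\quad Q:=\frac{\D p}{\lambda\,\omega}\ .$$
If $z$ occurs $l\ge1$ times among the $b_j$, then $W$ vanishes at $z$ to order at least $l+1$. So the rational function $Q$ has at most a simple pole at $z$, with residue
\begin{equation}\label{resid}
R_z=-l(l+1)\,z^2(z-1)\,h'(z)/\lambda\ .
\end{equation}
For $z=1$, the same computation from the left shows that there is no pole.

We have $p/\lambda=x^n+(\delta-n)x^{n-1}+\cdots$, and $\D$ maps polynomials of degree at most $n-2$ to such polynomials. Therefore, as $x\to\infty$,
\begin{align*}
\frac{\D p}\lambda&=3x^{n+1}+\Big(\frac\delta2-\frac{n^2+5n+2}4\Big)x^n+\frac{n(n-1)(n-\delta)}4\,x^{n-1}+\cdots\ ,\\
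\frac{x^n}{\omega}&=1+\frac Sx+\frac{S^2+\sum_jb_j^2}{2x^2}+\cdots\ .
\end{align*}
It follows that $Q(x)=3x+T+\sum_z\frac{R_z}{x-z}$, summed over the poles, where
\begin{align}
T&=3S+\frac\delta2-\frac{n^2+5n+2}4\ ,\label{T}\\
R:=\sum_zR_z&=\frac32\Big(S^2+\sum_jb_j^2\Big)+S\Big(\frac\delta2-\frac{n^2+5n+2}4\Big)+\frac{n(n-1)(n-\delta)}4\ .\label{R}
\end{align}

\medskip
(4) {\it The maximum principle.} Let $(z_i,z_{i+1})$ be a non-empty interval which does not contain $1$. The function $\phi:=W/g_+$ vanishes at its endpoints. At a point $x$ of the interval where $|\phi|$ is maximal, $\phi'=0$ and $\phi\phi''\le0$. There $\D W=x^2(x-1)g_+\phi''$, and consequently
$$(x-1)\,(h(x)-\lambda)\,Q(x)\ge0\ .$$
For $i=1$, we obtain $u\in(z_1,z_2)$ with $Q(u)\le0$. In the same way we obtain a point $v$, not a pole of $Q$, with
$$Q(v)\ge0\ ,\qquad v\in[z_3,z_4]\ \text{ if }z_3\ge1\ ,\qquad v\in[z_2,z_3]\ \text{ if }z_3<1\ .$$
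If the interval in question is a single point $z$, take $v=z$. By \eqref{pos}, $z\ne1$ is then a zero of $h-\lambda$ of order two. Thus $R_z=0$ and $\lambda Q(z)=-\binom{l+2}2z^2(z-1)h''(z)>0$.

All poles of $Q$ lie in $(u,b_1]$. By \eqref{resid}, the residue at $z_2$ is non-positive, the one at $z_4$ is non-negative, and the one at $z_3$ has the sign of $1-z_3$ or vanishes. Hence $R_z/(z-v)\ge0$ for every pole $z$, and so
$$\frac{R_z}{z-u}\le\frac{R_z}{v-u}\qquad\text{and}\qquad\frac{R_z}{z-u}\le\frac{b_1-v}{b_1-u}\cdot\frac{R_z}{z-v}\ .$$
The inequalities $Q(u)\le0\le Q(v)$ mean that
$$3u+T\le\sum_z\frac{R_z}{z-u}\ ,\qquad 3v+T\ge\sum_z\frac{R_z}{z-v}\ge0\ .$$
We conclude that
$$R\ge(v-u)(3u+T)\ge-3(v-u)^2\ ,\qquad(b_1-u)(3u+T)\le(b_1-v)(3v+T)\ .$$
The last inequality simplifies to $T\le3(b_1-u-v)$. In both cases for $v$, we have $z_2+z_3-v\le1$, so \eqref{pos} gives $T\le3(2\delta-1)$. By \eqref{b1}, also $T\ge-3v\ge-3(1+w+\delta)$ and $v-u\le w+2\delta$. Inserting \eqref{T} and using $S+w=n+nw$, we arrive at
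\begin{gather}
S\le\frac{n^2+5n-10+22\,\delta}{12}\ ,\qquad nw\ge\frac{n^2-7n-10-14\,\delta}{12}\ ,\label{range}\\
R+3(w+2\delta)^2\ge0\ .\label{Rlow}
\end{gather}

\medskip
(5) {\it The case $n\ge13$.} By \eqref{b1}, $\sum_jb_j^2\le S(1+w+\delta)$. With this bound, \eqref{R} becomes
$$R\le\frac{nw}4\big(6S-(n-1)^2\big)+S+\delta\Big(2S-\frac{n(n-1)}4\Big)\ .$$
Since $\delta<\frac25$, \eqref{range} gives $S\le\frac{n(n+5)}{12}$, $nw\ge5$ and $w+2\delta\le\frac{n+4}{12}$. In particular, the coefficient of $\delta$ above is non-positive, and $6S-(n-1)^2\le-\frac12(n^2-9n+2)<0$. Therefore
\begin{align*}
R+3(w+2\delta)^2&\le-\frac58(n^2-9n+2)+\frac{n(n+5)}{12}+\frac{(n+4)^2}{48}\\
&=\frac{-25n^2+298n-44}{48}<0\ ,
\end{align*}
contradicting \eqref{Rlow}.

\medskip
(6) {\it The case $9\le n\le12$.} Here we show that $a^{(1)}$ gives a larger section. By \eqref{range} and $\delta<\frac4{n-3}$, we have $n-1\le S\le S^*:=2n-7$. Let $\sigma\ge\max G'/G(1)$. By \eqref{four},
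$$\frac F{G(1)}=\frac{L(1)+\lambda(S-n)}{G(1)}\le\Psi(S):=1+\sigma\Big(\frac Sn-1\Big)_+\ .$$
For $a^{(1)}$, the corresponding quotient is $\Phi(S):=2^{n-1}S^{-1/2}(1-S^{-1/2})^{n-1}$. By \eqref{leg}, $G'(y)/G(1)=s^{3/2}q_n(s)$ with $s=1/y$ and
\begin{align*}
256\,q_9&=-6435+36036s-34650s^2+8820s^3-315s^4\ ,\\
256\,q_{10}&=-12155+77220s-90090s^2+32340s^3-2835s^4\ ,\\
512\,q_{11}&=-46189+328185s-450450s^2+210210s^3-31185s^4+693s^5\ ,\\
512\,q_{12}&=-88179+692835s-1093950s^2+630630s^3-135135s^4+7623s^5\ .
\end{align*}
By the proof of Proposition \ref{kernel}, $s^{3/2}q_n(s)$ has just one local maximum $s_n$ in $(0,1)$. The rounded values, and our choice of $\sigma$, are as follows.
$$\begin{array}{c|c|c|c|c|c}
n&s_n&\max G'/G(1)&\sigma&\Psi(S^*)&\Phi(S^*)\\ \hline
9&0.927&13.90&14&4.11&4.37\\
10&0.839&20.75&21&7.30&7.63\\
11&0.772&32.51&33&13.00&13.34\\
12&0.718&52.62&53&23.08&23.39
\end{array}$$
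On $[n-1,S^*]$, we have $S\Phi'/\Phi=\frac12\big(\frac{n-1}{\sqrt S-1}-1\big)\le2$. Hence
$$\Phi(S)\ge\Phi(S^*)\,(S/S^*)^2\ge\Phi(S^*)\,(2S/S^*-1)\ .$$
The affine function on the right exceeds $\Psi$ at $S^*$. It also does so at $n-1$, since $5\Phi(S^*)/S^*>1$. As $\Psi$ is convex, $\Phi>\Psi$ on the whole interval. Thus $A(a,t)<A(a^{(1)},t)$, which is the final contradiction. \hfill $\Box$

\bigskip
\noindent{\it Proof of Proposition \ref{propmin}.}
All vectors of $\Gamma$ have the stated form, so let $a\notin\Gamma$ be a minimizer. As in part (1) above, \eqref{reg} holds and $N(\lambda)\ge2$. Suppose that $h-\lambda$ has just two zeros $z<b_1$. If $\lambda<0$, Proposition \ref{exch} shows that $z$ occurs only once. If $\lambda>0$, then $b_1$ occurs only once, and $h(0)<\lambda$ forces $b_n>0$. Either way $a\in\Gamma$.

Hence $N(\lambda)=4$, $n\ge9$, and each $b_j$ is one of the zeros $z_1\le\dots\le z_4$. Suppose that $b_n<b_j<b_1$ for some $j$. Apply the reverse of \eqref{pair} to $b_1,b_j$ with $x=b_n$. We get $h(x')\ge\lambda$ for a point $x'>b_1$, so $z_4>b_1$. Therefore $(b_n,b_j,b_1)=(z_1,z_2,z_3)$. At $z_2$, the sign of $h-\lambda$ changes from $+$ to $-$, so this value occurs only once. \hfill $\Box$

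\section{Explicit maximal sections}

The two leading coefficients of $\mathcal P_{n-1}$ give $\sum_i\rho_i=\frac{(n-1)(n-2)}{2(2n-3)}$. Thus, for $y>1$, \eqref{leg} implies
\begin{equation}\label{psi}
\frac{yG'(y)}{G(y)}=\psi(y)-\frac12\ ,\qquad\frac{n-2}{4y}\le\psi(y):=\sum_{i=1}^m\frac{\rho_i}{y-\rho_i}\le\frac{n-1}{4(y-1)}\ .
\end{equation}
Since $-y\psi'\le\psi+\psi^2$, we also have $y^2G''/G=(\psi-\frac12)(\psi-\frac32)+y\psi'\ge\frac34-3\psi$. Hence
\begin{equation}\label{conv}
G''(y)>0\quad\text{for }y>n\ .
\end{equation}
Let $\tau_2,\tau_3$ be the second and third elementary symmetric polynomials of $a_1^2\etc a_n^2$. Their complete symmetric polynomials of degrees $0$ to $3$ are $m_0=m_1=1$, $m_2=1-\tau_2$ and $m_3=1-2\tau_2+\tau_3$. Integration of \eqref{formula} gives
\begin{equation}\label{mom}
\int_0^1s^{2k}A(a,s)\,ds=\frac{2^{n-1}(2k)!}{(n+2k)!}\ m_k\ .
\end{equation}

\medskip
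\noindent{\it Proof of Theorem \ref{th2}.}

(a) Let $a\ne a^{(n)}$ be a maximizer. Since $S>n$, condition \eqref{reg} can fail only for $b=(b_1,1\etc1)$, and then $a\in\Gamma_0$. So assume \eqref{reg}. We have $b_n<b_1$ and $h(b_n)\le\lambda=h(b_1)$. This excludes $\lambda=0$, because $h$ is positive to the left of its only zero. By Brunn's theorem, $f:=A(a,\cdot\,)$ is log-concave and non-increasing on $[0,\infty)$. Differentiating \eqref{dd}, we find
\begin{equation}\label{euler}
\frac{tf'(t)}{f(t)}=-1-\frac{2\lambda S}F\ .
\end{equation}

Suppose that $\lambda>0$. Then $h-\lambda$ has at least two zeros in $[0,\infty)$, so $G-L$ has at least three there. If $L(0)>0$, then $G-L<0$ on $[0,1)$, and $\ln(G/L)$ has negative second derivative in $\ln y$ for $y\ge1$. This allows only two zeros. Thus $L(0)=F-\lambda S\le0$, and $tf'(t)/f(t)\le-3$.

Put $\chi(s):=\min(1,e^{3-3s/t})$ and $s_0:=\sqrt{13/18}\ t$. Then $f\ge f(s_0)\chi$ on $[0,s_0]$ and $f\le f(s_0)\chi$ on $[s_0,\infty)$. Hence
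$$\int_0^\infty(s^2-s_0^2)f(s)\,ds\le f(s_0)\int_0^\infty(s^2-s_0^2)\chi(s)\,ds=f(s_0)\Big(\frac{26}{27}t^3-\frac43ts_0^2\Big)=0\ .$$
By \eqref{mom}, this means $\frac2{(n+1)(n+2)}\le\frac{13}{18}t^2$, contrary to our assumption.

So $\lambda<0$, and $h\le\lambda$ holds only between the two zeros of $h-\lambda$. Therefore $b_1$ is the larger zero, and it occurs only once. If $b_2>0$, it is the smaller zero. Then $h(0)>\lambda$, and so $b_n=b_2$. If $b_2=0$, then $b_n=b_2$ as well. Thus $a\in\Gamma_0$.

\medskip
(b) By (a), a maximizer has $b=(b_1,z\etc z)$, and we have to show that $z=1$. Otherwise \eqref{reg} holds. If $z<1$, then $h(z)=g(b_1)/(b_1-z)^n>0$, whereas we just saw that $h(z)\le\lambda<0$.

Let $z>1$, where $z=b_1$ is allowed. By \eqref{pair}, $h'(z)\le0$. This is a divided difference of $g$ of order $n+1$, hence a positive multiple of $G''(y)$ for some $y\in[z,b_1]$. So $z\le n$ by \eqref{conv}, and \eqref{leg} gives $G(z)\ge G(1)/\sqrt n\ge2t$.

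On the other hand, \eqref{euler} and $f'\le0$ yield $-\lambda S\le F/2$. Also $F\le t$, since $A(a,t)\le A(a,0)\le\frac{2^{n-1}}{(n-1)!}$ by \cite{MP}. Thus
$$G(z)=g[z\etc z]=F-(b_1-z)\lambda\le\frac32F\le\frac32t\ ,$$
a contradiction. The value of the maximum follows from \eqref{formula}.

\medskip
(c) Here $y_0:=S/n$ lies in $[\frac{n+5}6,\frac{n-2}2]$. By \eqref{psi}, $0\le y_0G'(y_0)\le G(y_0)$. So the tangent line $\ell$ of $G$ at $y_0$ has non-negative coefficients, and $\ln\ell$ is convex in $\ln y$. Since $\ln G$ is strictly concave in $\ln y$, we get $G<\ell$ on $[1,\infty)\setminus\{y_0\}$. On $[0,1)$, $G=0\le\ell$. By \eqref{dd},
$$F(b)\le\mathbb E\,\ell\Big(\sum_jD_jb_j\Big)=G(y_0)=F(y_0\etc y_0)\ ,$$
with equality only if all $b_j$ are equal.

\medskip
(d) We use a standard comparison of two densities which cross twice. Let $a\ne a^{(1)}$, put $\Delta(s):=A(a^{(1)},s)-A(a,s)$, and suppose that $\Delta(t)\le0$. By Brunn's theorem, $A(a,\cdot\,)^{1/(n-1)}$ is concave on $[0,a_1]$, and it vanishes beyond $a_1$. The function $A(a^{(1)},\cdot\,)^{1/(n-1)}$ is affine on $[0,1]$. Hence $\{s\in[0,1)\mid\Delta(s)\le0\}$ is an interval $[t_1,t_2]$ containing $t$, and
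$$\int_0^1s^2(s^2-t_1^2)(s^2-t_2^2)\,\Delta(s)\,ds>0\ .$$
By \eqref{mom}, $\int_0^1s^2\Delta=0$ and $\int_0^1s^4\Delta>0$. Therefore
$$t^2\le t_1^2+t_2^2<\frac{\int_0^1s^6\Delta}{\int_0^1s^4\Delta}=\frac{30}{(n+5)(n+6)}\cdot\frac{2\tau_2-\tau_3}{\tau_2}\le\frac{60}{(n+5)(n+6)}\ ,$$
contrary to the assumption. \hfill $\Box$

\section{The perimeter of central sections}

Let $a\ne a^{(1)}$. Summing Dirksen's formula for simplex sections \cite{D} over the facets of $K$ gives, as in \cite[Section 3]{K1},
$$P(a,0)=\frac1{(n-2)!}\sum_{\e\in\{-1,1\}^n}\sqrt{n-\pr a\e^2}\ I_\e\ ,\qquad I_\e:=\frac1{2\pi}\int_\R\prod_{j=1}^n\frac1{1+i\e_ja_js}\,ds\ge0\ .$$

\medskip
\noindent{\it Proof of Theorem \ref{th3}.}
Put $\Pi(s):=\prod_j(1+a_j^2s^2)^{-1}$ and $r:=\sqrt{1-a_1^2}\in(0,1)$. The integrand of $I_\e$ equals $\Pi(s)\prod_j(1-i\e_ja_js)$. Since $2\tau_2=\sum_ja_j^2(1-a_j^2)\ge r^2$,
\begin{align*}
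2^{1-n}\sum_\e I_\e&=\frac1\pi\int_\R\Pi(s)\,ds\le\frac1\pi\int_\R\frac{ds}{1+s^2+\tau_2s^4}\\
&=\frac1{\sqrt{1+2\sqrt{\tau_2}}}\le\frac1{\sqrt{1+\sqrt2\,r}}<\frac1{1+r/2}\ .
\end{align*}
The average of $(n-\pr a\e^2)\prod_j(1-i\e_ja_js)$ over all signs is
$$n-1+2\tau_2s^2=\sum_j(1-a_j^2)(1+a_j^2s^2)\ .$$
Using $(1+a_j^2s^2)\,\Pi(s)\le(1+(1-a_j^2)s^2)^{-1}$, we obtain
$$2^{1-n}\sum_\e(n-\pr a\e^2)\,I_\e\le\sum_j\sqrt{1-a_j^2}\le n-1+r\le(n-1)\Big(1+\frac r2\Big)\ .$$
By the Cauchy--Schwarz inequality, the two estimates give $P(a,0)<\frac{2^{n-1}\sqrt{n-1}}{(n-2)!}$. This is the surface area of the $(n-1)$-dimensional cross-polytope, that is, $P(a^{(1)},0)$. \hfill $\Box$

\end{document}
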